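\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}

\begin{document}

\title{A Simple Proof of the Upper Bound for Online\\
$k$-Frame Throughput Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the order-respecting $k$-frame throughput maximization problem ($k$-OFTM), frames of $k$ packets each pass through a FIFO buffer of size $B$, and a frame counts only if none of its packets is lost. Kawahara, Kobayashi and Miyazaki proved that, for $B \ge 2k$, a deterministic online algorithm achieves the competitive ratio $\frac{5B+\lfloor B/k\rfloor-4}{\lfloor B/2k\rfloor}=O(k)$, which is optimal up to a constant factor. Their algorithm simulates a second queue, groups frames into blocks, and flushes blocks that have become too small.

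We show that none of these devices is needed. It suffices to resolve every overflow by giving up the frame of median age. A self-contained proof of about one page shows that this rule has the smaller ratio $\frac{3B-1}{\lfloor B/2k\rfloor}$ for all $B\ge 2k$. We also give a short proof of the original bound for the original algorithm.
\end{abstract}

\section{Introduction}\label{sec:intro}

A network switch keeps waiting packets in a buffer of limited size, and it has to discard some of them when traffic is bursty. The choice must be made without knowledge of later arrivals, so buffer management policies are commonly evaluated by competitive analysis~\cite{ST85}. This line of work goes back to Aiello et~al.~\cite{AMRR05} and is surveyed by Goldwasser~\cite{G10}.

Kesselman, Patt-Shamir and Scalosub~\cite{KPS09} studied the case where packets depend on each other. The data come in \emph{frames} of $k$ packets, and the aim is to deliver as many whole frames as possible through one FIFO buffer of size $B$. No bounded competitive ratio is possible on general inputs. They therefore considered \emph{order-respecting} inputs, in which frames do not overtake one another. For this problem, $k$-OFTM, they gave an $O(k^2)$-competitive algorithm {\sc StaticPartitioning} and a lower bound of $\Omega(k)$.

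Kawahara, Kobayashi and Miyazaki~\cite{KKM} closed the asymptotic gap with an algorithm called {\sc Middle-Drop and Flush} ($MF$). Their main theorem says that for $B\ge 2k$ the competitive ratio of $MF$ is at most
\begin{equation}\label{eq:kkm}
\frac{5B+\lfloor B/k\rfloor-4}{\lfloor B/2k\rfloor}.
\end{equation}
The proof, in its arXiv version, goes through ten lemmas. We know of no simpler earlier proof of an $O(k)$ bound.

\subsection{Our Results}

(i) We give a one-rule deterministic algorithm, {\sc Median-Drop} ($MD$), and prove that its competitive ratio is at most $\frac{3B-1}{\lfloor B/2k\rfloor}$ for all $B\ge 2k$ (Theorem~\ref{thm:md}). This proves the upper bound~(\ref{eq:kkm}) for $k$-OFTM in the same model, over the same range of parameters, and with no additive constant. When $2k$ divides $B$, the bound drops from about $10k$ to less than $6k$. The whole proof is contained in Secs.~\ref{sec:model} and~\ref{sec:md}.

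(ii) The theorem of~\cite{KKM} is phrased as a statement about $MF$, so we also give a short proof of~(\ref{eq:kkm}) for $MF$ itself (Theorem~\ref{thm:mf}). Result~(i) does not depend on it. Neither proof relies on any result from the literature.

\subsection{Used Techniques}

We build on earlier ideas. Reserving an equal share of the buffer for each of the $k$ packet indices is due to Kesselman et~al.~\cite{KPS09}. Dropping from the middle of a full share is due to Kawahara et~al.~\cite{KKM}. So are the observation that two packets which meet in the buffer certify a burst, and the device of examining the last loss in a range of frames.

What we change is the way frames are counted. $MF$ forms blocks of frames online and keeps each block either large or empty. This is why it needs a simulated queue, a separate rule for first packets, and flushing. $MD$ treats all packets alike and takes the middle with respect to the \emph{birth} of a frame, the arrival time of its first packet. The blocks are replaced by time intervals that exist only in the analysis, so we may choose them by looking at an optimal solution.

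Let $h=\lfloor B/2k\rfloor$, and take an interval in which at least $2B$ frames of the optimal solution are born. Look at the last frame born in it that $MD$ gives up. This frame was the median of $2h+1$ frames competing for the buffer. The interval is too heavy for their births to extend beyond both of its ends. Hence the $h$ older frames or the $h$ younger frames were all born in the interval, and since no further loss occurs there, they are completed.

\subsection{Related Results}

Kawahara et~al.~\cite{KKM} also proved lower bounds for $k$-OFTM: $\frac{2B}{\lfloor B/(k-1)\rfloor}+1$ for deterministic algorithms when $B\ge k-1$, and $k-1$ for randomized algorithms when $k\ge3$. Thus, when $2k$ divides $B$ and $B/k$ and $k$ are large, our bound is within a factor of about three of the best possible deterministic ratio. For $k=2$, Kawahara and Kobayashi~\cite{KK15} showed that the optimal ratio is~$3$. Packet dependencies have also been studied for aggregated streams~\cite{SML13}, as online set packing~\cite{EHM12}, and with deadlines in place of a bounded buffer~\cite{MS14}.

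\section{Model Description and Notation}\label{sec:model}

We use the model of~\cite{KKM}. Time is divided into \emph{phases} $0,1,2,\ldots$, each made of an arrival subphase and then a delivery subphase. In an arrival subphase an algorithm accepts or rejects each arriving packet, and it may preempt stored packets. Rejected and preempted packets are \emph{dropped}. Accepted packets join the tail of a FIFO queue, which holds at most $B$ packets. In a delivery subphase the head of the queue, if there is one, is transmitted. A packet is \emph{present} from its arrival until it is dropped or transmitted.

An input $\sigma$ consists of finitely many frames. A frame $f$ has one \emph{$j$-packet} for each \emph{index} $j\in[1,k]$, which arrives in phase $a_j(f)$, where $a_1(f)\le\cdots\le a_k(f)$. The frame and the index of a packet are known when it arrives. We say that $f$ is \emph{born} in phase $a_1(f)$. In~\cite{KKM}, an input is called \emph{order-respecting} if, for any frames $f$ and $g$, the truth of $a_j(f)\le a_j(g)$ does not depend on~$j$. We need only the following consequence, which also holds under the more liberal reading in which ties may differ from one index to another:
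\begin{equation}\label{eq:or}
a_1(f)<a_1(g)\quad\Longrightarrow\quad a_j(f)\le a_j(g)\ \text{ for all } j .
\end{equation}

A frame is \emph{valid} as long as none of its packets has been dropped, and it is \emph{completed} if all of them are transmitted. Let $V_{ALG}(\sigma)$ be the number of frames completed by an algorithm $ALG$, and let $OPT$ be an optimal offline algorithm. We may assume that $OPT$ accepts only packets of frames that it completes. $ALG$ is \emph{$r$-competitive} if $V_{OPT}(\sigma)\le r\,V_{ALG}(\sigma)$ for every order-respecting input $\sigma$.

Throughout, $B\ge2k$ and $h=\lfloor B/2k\rfloor\ge1$. An \emph{interval} is a set of consecutive phases, possibly infinite. For an interval $I$, we write
\[
N(I)=\text{the number of frames that are born in $I$ and completed by $OPT$}.
\]

\begin{LMA}\label{lem:fifo}
The following hold for every algorithm.
(a) A packet present in phase $t$ arrived in $[t-B+1,t]$.
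(b) Of the packets arriving in $\ell$ consecutive phases, at most $B+\ell-1$ are transmitted. In particular, $N(\{t\})\le B$ for every phase~$t$.
\end{LMA}

\begin{proof}
At the end of its arrival subphase, a stored packet has at most $B-1$ packets ahead of it, and at least one of these leaves in each phase until none remains. This gives~(a). By~(a), the transmissions counted in~(b) take place within $B+\ell-1$ phases.
\end{proof}

\section{Upper Bound}\label{sec:md}

\subsection{Algorithm}

$MD$ handles the packets of an arrival subphase one at a time, smaller indices first.

\medskip
\noindent\rule{\textwidth}{0.5mm}\\
{\bf Median-Drop}\\[-2mm]
\rule{\textwidth}{0.1mm}\\
Let $p$ be an arriving $j$-packet. If its frame is no longer valid, reject $p$. Otherwise:
\begin{description}
\item[Case 1:] If the buffer holds fewer than $2h$ $j$-packets, accept $p$.
\item[Case 2:] If it holds $2h$ of them, list their frames and the frame of $p$ as $f_0,f_1,\ldots,f_{2h}$ in order of birth, breaking ties arbitrarily. \emph{Abandon} the median frame $f_h$, that is, drop all its present packets. Accept $p$ unless it belongs to $f_h$.
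\end{description}
\vspace{-3mm}
\rule{\textwidth}{0.1mm}
\medskip

The buffer never holds more than $2hk\le B$ packets, so $MD$ is feasible. It holds only packets of valid frames, and a frame is completed if and only if it is never abandoned.

\subsection{Overview of the Analysis}

Scan the phases from $0$ onward and cut them into intervals, closing the current interval $I$ as soon as $N(I)\ge 2B$. The last interval is never closed; it is infinite and has $N(I)<2B$. A single phase adds at most $B$ to $N(I)$ by Lemma~\ref{lem:fifo}, so every interval has $N(I)\le 3B-1$.

By Lemma~\ref{lem:key} below, for each of these intervals $I$ the number of frames born in $I$ and completed by $MD$ is at least
\[
\min\{h,\,N(I)\}\ \ge\ \frac{h}{3B-1}\,N(I).
\]
Summing over the intervals gives $V_{MD}(\sigma)\ge\frac{h}{3B-1}V_{OPT}(\sigma)$, which is our main result.

\begin{THM}\label{thm:md}
For $B\ge2k$, $MD$ is $\frac{3B-1}{\lfloor B/2k\rfloor}$-competitive for $k$-OFTM. In particular, its competitive ratio is less than $\frac{5B+\lfloor B/k\rfloor-4}{\lfloor B/2k\rfloor}$.
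\end{THM}

\subsection{Analysis of $MD$}

The first lemma holds for any algorithm. It is the only point of this section at which~(\ref{eq:or}) is used.

\begin{LMA}\label{lem:burst}
Let $f$ be born before an interval $I$ and let $f'$ be born after $I$. If, for some $j$, the $j$-packets of $f$ and $f'$ are present at the same moment, then $N(I)\le 2B-1$.
\end{LMA}

\begin{proof}
Let that moment lie in phase $t$. By Lemma~\ref{lem:fifo}(a) and~(\ref{eq:or}), every frame $g$ born in $I$ satisfies
\[
t-B+1\le a_j(f)\le a_j(g)\le a_j(f')\le t .
\]
So the $j$-packets of these frames arrive within $B$ consecutive phases. By Lemma~\ref{lem:fifo}(b), $OPT$ transmits at most $2B-1$ of them.
\end{proof}

\begin{LMA}\label{lem:key}
Let $I$ be an interval that is infinite or has $N(I)\ge2B$. Then $MD$ completes at least $\min\{h,N(I)\}$ frames born in $I$.
\end{LMA}

\begin{proof}
If $MD$ abandons no frame born in $I$, it completes all of them, and there are at least $N(I)$. Otherwise, consider the last execution of Case~2 in which the abandoned frame $f_h$ is born in $I$.

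It cannot be that $f_0$ is born before $I$ and $f_{2h}$ after $I$. This is clear if $I$ is infinite, and it follows from Lemma~\ref{lem:burst} if $N(I)\ge2B$. Since the list is sorted by birth, either $f_0,\ldots,f_{h-1}$ or $f_{h+1},\ldots,f_{2h}$ are all born in $I$. These $h$ frames are valid, and no frame born in $I$ is abandoned later. Hence they are completed.
\end{proof}

This finishes the proof of Theorem~\ref{thm:md}.

\section{Upper Bound for Middle-Drop and Flush}\label{sec:mf}

We now prove~(\ref{eq:kkm}) for the algorithm of~\cite{KKM}. The outline follows theirs: separate the blocks in time, compare $OPT$ with a greedy queue, and examine the last flush. The saving comes from counting the frames of $OPT$ by intervals of birth instead of by blocks, so that Lemma~\ref{lem:burst} applies directly.

\subsection{Algorithm}

Let $A=\lfloor B/k\rfloor\ge2$, so that $h=\lfloor A/2\rfloor$. $MF$ simulates a queue $GR$ of size $B$ that receives only the 1-packets, accepts them whenever it has room, and never preempts. Number the frames accepted by $GR$ as $1,2,\ldots$ in order of acceptance. \emph{Group} $u$ consists of those numbered $3B(u-1)+1,\ldots,3B(u-1)+A$; only the last group can have fewer than $A$ frames. (Group $u$ is the part of the $u$th block of~\cite{KKM} that $MF$ admits.)

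$MF$ rejects all packets of frames outside the groups. Within a phase it handles the other packets by increasing index, and for equal indices by increasing group, as follows.
\begin{description}
\item[Case 1:] A 1-packet is accepted.
\item[Case 2:] A $j$-packet with $j\ge2$ is accepted if and only if its frame is valid. If this makes $A+1$ $j$-packets, then the $(h+1)$st of them from the head, the \emph{victim}, is preempted together with all stored packets of its frame. If the victim's group had at most $h$ valid frames just before this, the group is \emph{flushed}: all its stored packets are preempted.
\end{description}
As with $MD$, the buffer holds only packets of valid frames.

\subsection{Overview of the Analysis}

Assume that the input is nonempty. Let $s_u$ and $e_u$ be the first and last phases in which a frame of group $u$ is born. No frame is born before $s_1$. Call a group \emph{good} if it is never flushed, and let $m$ be the number of good groups. Let the last group be group $M$, and let it have $c$ frames. We prove the following in Lemmas~\ref{lem:flush} and~\ref{lem:count}.
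\begin{itemize}
\item[(P1)] Groups $1$ and $M$ are good. $MF$ completes at least $\min\{h,c\}$ frames of group $M$, and at least $h$ frames of every other good group.
\item[(P2)] If $u<v$ are consecutive good groups, then $N([s_u,s_v))\le 4B+A-3$.
\item[(P3)] $N([s_M,\infty))\le 4B-1$. If $c<h$, then $N([s_M,\infty))\le B+c-1$.
\end{itemize}
Put $R=5B+A-4=(4B+A-3)+(B-1)$. If $c\ge h$, then $V_{OPT}(\sigma)\le mR$ and $V_{MF}(\sigma)\ge mh$. If $c<h$ and $m\ge2$, then $V_{OPT}(\sigma)\le(m-1)R+c$ and $V_{MF}(\sigma)\ge(m-1)h+c$. If $c<h$ and $m=1$, then $M=1$ and $GR$ accepts only $c<B$ packets in total. It therefore rejects none, so the input has just $c$ frames, and $MF$ completes them all. In each case $V_{OPT}(\sigma)\le\frac{R}{h}V_{MF}(\sigma)$, and we obtain the theorem of Kawahara et~al.

\begin{THM}\label{thm:mf}
For $B\ge2k$, $MF$ is $\frac{5B+\lfloor B/k\rfloor-4}{\lfloor B/2k\rfloor}$-competitive for $k$-OFTM.
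\end{THM}

\subsection{Analysis of $MF$}

In the phases $[e_u,s_{u+1}]$, $GR$ accepts at least $3B-A+2\ge2B$ packets, and it transmits all of them. Hence $s_{u+1}\ge e_u+B$ by Lemma~\ref{lem:fifo}(b). This has two consequences. First, by Lemma~\ref{lem:fifo}(a), $MF$ never stores 1-packets of two different groups. So it stores at most $A$ packets of each index and is feasible. Second, by~(\ref{eq:or}) and the order of handling within a phase, the $j$-packets are handled and queued in order of their groups, for each~$j$.

\begin{LMA}\label{lem:flush}
Suppose that a $j$-packet causes group $u$ to be flushed. Then this packet belongs to a later group, the first $j$-packet in the queue belongs to an earlier group, and the flush leaves no valid frame in group $u$. Moreover, (P1) holds.
\end{LMA}

\begin{proof}
There are $h$ $j$-packets ahead of the victim and $A-h\ge h$ behind it, all of valid frames. Group $u$ has at most $h$ valid frames, including the victim's. So each side contains a packet of another group, which proves the first two claims. It follows that every $j$-packet of group $u$ has already been handled and that none has been transmitted. Thus every valid frame of the group has a packet in the buffer, and the flush invalidates them all.

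By the first two claims, groups $1$ and $M$ are never flushed. A good group loses a frame only by supplying a victim, and at least $h$ of its frames remain valid each time. This gives~(P1).
\end{proof}

\begin{LMA}\label{lem:greedy}
Let $s\le t\le\infty$, and let $GR$ accept $w$ packets in the phases strictly between $s$ and $t$. Then $N([s,t))\le B+w$.
\end{LMA}

\begin{proof}
Ignore all arrivals from phase $t$ on, and feed a further queue $Q$ with just the 1-packets accepted by $OPT$. It is never longer than the queue of $OPT$, so its length is at most $B$. In each arrival subphase $GR$ either accepts every 1-packet or ends up full. By induction, $GR$ is at least as long as $Q$ after every subphase, so it transmits whenever $Q$ does. From phase $s$ on, $Q$ transmits at least $N([s,t))$ packets, while $GR$ transmits at most $B+w$.
\end{proof}

\begin{LMA}\label{lem:count}
(P2) and (P3) hold.
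\end{LMA}

\begin{proof}
After phase $s_M$, $GR$ accepts at most $3B-1$ packets, and at most $c-1$ if $c<h$. So Lemma~\ref{lem:greedy} gives~(P3). Likewise it gives $N([s_u,s_{u+1}))\le4B-1\le 4B+A-3$, which is (P2) for $v=u+1$.

Let $v>u+1$, and consider the last flush of a group strictly between $u$ and $v$. By Lemma~\ref{lem:flush}, $j$-packets of valid frames from an earlier and from a later group are present together. These two groups have not been flushed so far. Neither lies strictly between $u$ and $v$, since it would then be flushed later. So one frame is born no later than $e_u$ and the other no earlier than $s_v$, and Lemma~\ref{lem:burst} gives $N((e_u,s_v))\le2B-1$. We also have $N([s_u,e_u))\le B+A-2$ by Lemma~\ref{lem:greedy}, and $N(\{e_u\})\le B$ by Lemma~\ref{lem:fifo}. The three bounds add up to $4B+A-3$.
\end{proof}

\end{document}
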